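\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\allowdisplaybreaks

\newcommand{\T}{\mathbb{T}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\diva}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Almost sure well-posedness and ill-posedness of the 3D generalized Navier-Stokes equations up to the largest critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
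We consider the 3D generalized Navier-Stokes equations (gNS) with dissipation $(-\Delta)^\alpha$, $\alpha>1$. Deterministic well-posedness breaks down at regularity $-\alpha$, while the largest critical space $B^{1-2\alpha,\infty}_\infty$ lies $\alpha-1$ derivatives lower. We prove that for statistically homogeneous random data on the torus this gap closes completely when $1<\alpha<\frac74$. The gNS is almost surely well-posed in the whole subcritical range, and also in $B^{1-2\alpha,\infty}_\infty$ itself under a smallness condition on the tail of the spectrum. For $\alpha>\frac74$ we find a sharp {\it dichotomy}: subcritical power-law Gaussian data of regularity $s$ are well-posed if $s>-\alpha-\frac34$ and ill-posed if $s\le-\alpha-\frac34$. We also show that homogeneity cannot be dropped at any subcritical regularity below $-\alpha$. The existence proof uses no expansion in Picard iterates. It applies concentration of measure to the nonlinear solution itself, which is what allows us to reach the critical endpoint.
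\end{abstract}
{\small\noindent{\bf Keywords:} Generalized Navier-Stokes equations; largest critical space; random data; well-posedness; ill-posedness.}

\section{Introduction}

This paper concerns the Cauchy problem for the 3D generalized incompressible Navier-Stokes equations (gNS)
\begin{equation}\label{gNS}
\left\{\begin{aligned}
&\partial_tu+(-\Delta)^\alpha u+u\cdot\nabla u+\nabla\pi=0,\\
&\nabla\cdot u=0,\\
&u(x,0)=u_0(x),
\end{aligned}\right.
\end{equation}
on $\T=(\mathbb{R}/2\pi\Z)^3$. Here $u=(u^1,u^2,u^3)$ is the velocity and $\pi$ is the pressure. All velocity fields are real and have zero mean.

For the classical equations ($\alpha=1$), the search for the roughest admissible data ended almost exactly where scaling predicts. Koch and Tataru \cite{KT} proved well-posedness for small data in $BMO^{-1}=\dot F^{-1,2}_\infty$. Bourgain and Pavlovi\'c \cite{BP} proved norm inflation in $\dot B^{-1,\infty}_\infty$, which differs from it only in the summability index.

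For $\alpha>1$ the picture changes. Equation \eqref{gNS} is invariant under $u\mapsto\lambda^{2\alpha-1}u(\lambda x,\lambda^{2\alpha}t)$, and the largest space compatible with this scaling is $\dot B^{1-2\alpha,\infty}_\infty$. Table 1.1 collects the deterministic results that concern us, with $q_\alpha=\frac3{\alpha-1}$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|r|l|}
\hline
\multicolumn{2}{|c|}{Deterministic theory of the 3D gNS}\\ \hline
$\frac12<\alpha<1$ & well-posed for small data in $\dot B^{1-2\alpha,\infty}_\infty$ \cite{YZ}\\ \hline
$\alpha=1$ & well-posed for small data in $BMO^{-1}$ \cite{KT}, ill-posed in $\dot B^{-1,\infty}_\infty$ \cite{BP}\\ \hline
$1<\alpha<\frac54$ & well-posed in $\dot F^{-\alpha,2}_{q_\alpha}$, ill-posed in $\dot F^{-\alpha,r}_{q_\alpha}$ for $r>2$ \cite{DY},\\
 & ill-posed in $B^{1-2\alpha,\infty}_\infty$ \cite{CS} and in the subcritical space $\dot B^{-\alpha,\infty}_\infty$ \cite{CD}\\ \hline
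$\frac54\le\alpha$ & smooth solutions are global \cite{Lions}, yet ill-posed in $\dot B^{-\alpha,\infty}_\infty$ \cite{CD}\\ \hline
\end{tabular}\\[1ex]
Table 1.1
\end{center}

Thus for $\alpha>1$ well-posedness stops at regularity $-\alpha$, and the whole range
\begin{equation}\label{gap}
1-2\alpha\le s<-\alpha
\end{equation}
is lost. Deng and Yao \cite{DY}, whose work is our starting point, asked how far the well-posed data are from filling the largest critical space. They expected the difference to grow with $\alpha$. The obstruction is that in the range \eqref{gap} the linear solution need not be square integrable in space-time. Its high frequencies can then send an infinite amount of momentum to the low frequencies. More recent work shows that uniqueness also fails for subcritical data, see Chen, Liu and Yin \cite{CLY} and Cheskidov and Hou \cite{CH}.

These counterexamples use carefully tuned data. The velocity fields of the statistical theory of turbulence are instead random and homogeneous, and one may ask whether the gap \eqref{gap} exists for them. The random data theory of the Navier-Stokes equations \cite{DC,ZF,NPS} uses randomness to gain integrability, and it stays above regularity $-\alpha$. For second order nonlinear heat equations with Gaussian data, the analogous barrier was crossed by Cao and Chatterjee \cite{CC}. Chevyrev and Mirsajjadi \cite{CM} then covered the entire subcritical regime; this is the closest earlier work known to us. It rests on a finite expansion in Picard iterates, whose length tends to infinity as the critical regularity is approached. At the critical regularity all iterates scale alike. A weakly critical Allen-Cahn problem was treated in \cite{GRZ} by analyzing the infinite expansion.

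We show that for homogeneous random data the gap disappears entirely, {\it endpoint included}, in the range of \cite{DY} and well beyond it. We also locate the exponent at which it reappears.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|r|l|}
\hline
\multicolumn{2}{|c|}{The 3D gNS with homogeneous random data of regularity $s$}\\ \hline
$1<\alpha<\frac74$ & well-posed for $s>1-2\alpha$, and in $B^{1-2\alpha,\infty}_\infty$ for small tails (Theorem \ref{Thm:WP})\\ \hline
$\frac74\le\alpha$ & well-posed for $s>-\alpha-\frac34$ (Theorem \ref{Thm:WP}),\\
 & ill-posed for $1-2\alpha<s\le-\alpha-\frac34$ (Theorem \ref{Thm:IP})\\ \hline
\end{tabular}\\[1ex]
Table 1.2
\end{center}

Let us describe the {\it ideas}. We switch off the nonlinearity wherever the velocity exceeds a small multiple of its natural size at time $t$. The solution of this truncated equation satisfies no useful deterministic bound. Its {\it derivative} with respect to the random coefficients does, because the Cameron-Martin space of the datum lies in a Besov space where estimates of Kato and Cannone type \cite{Kato,Can} close. Hence the solution concentrates around its expectation. By homogeneity and conservation of momentum, that expectation is exactly zero. So the truncation is almost surely inactive near $t=0$. The same argument, applied to the difference of two regularized solutions, gives a closed inequality and proves convergence.

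Combining a functional inequality with stationarity is an idea from quantitative stochastic homogenization, see Gloria and Otto \cite{GO}. It was used in singular SPDE by Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT} to bound the individual terms of an expansion. We apply it to the full solution. For ill-posedness we use the high-high to low interaction of \cite{BP}. Gaussian versions of this mechanism appear in Chevyrev \cite{Che}, and the threshold $-\alpha-\frac34$ is an instance of the variance blow-up discussed by Hairer \cite{Hai}.

To state the results, fix a smooth radial function $\varphi$ supported in $\{\frac12\le|\zeta|\le2\}$ with $\sum_{j\in\Z}\varphi(2^{-j}\zeta)=1$ for $\zeta\neq0$. Put $\Delta_j=\varphi(2^{-j}D)$. For a distribution of zero mean on $\T$ we have $f=\sum_{j\ge0}\Delta_jf$, and we set
\[
\|f\|_{B^{s,\infty}_\infty}=\sup_{j\ge0}2^{js}\|\Delta_jf\|_{L^\infty}.
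\]
Let $\Z^3_+$ be the set of $k\in\Z^3\setminus\{0\}$ whose first nonzero coordinate is positive.

\begin{definition}\label{Def:data}
A {\rm homogeneous random datum} is a series
\begin{equation}\label{xi}
\xi=\sum_{k\in\Z^3_+}\sum_{n=1,2}\big(g_{k,n}a_{k,n}e^{ik\cdot x}+\overline{g_{k,n}a_{k,n}}\,e^{-ik\cdot x}\big).
\end{equation}
The vectors $a_{k,n}\in\mathbb{C}^3$ are deterministic and satisfy $k\cdot a_{k,n}=0$. The variables $g_{k,n}$ are independent, and they are either all standard complex Gaussians or all uniform on the unit circle. We say that $\xi$ is {\rm of class} $(\gamma,\kappa)$ if
\begin{equation}\label{H}
|a_{k,n}|\le\kappa\,|k|^{\gamma-\frac32}\big(\log(e|k|)\big)^{-\frac12}
\end{equation}
for all but finitely many $k$.
\end{definition}

Every centered, translation invariant, divergence free Gaussian field of zero spatial mean has the form \eqref{xi}. A datum of class $(\gamma,\kappa)$ belongs to $B^{-\gamma,\infty}_\infty$ almost surely.

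By a {\it cutoff} we mean an even, compactly supported function $m:\mathbb{R}^3\to[0,1]$ with $1-m(\zeta)=O(|\zeta|)$. Smooth and sharp frequency truncations are both allowed. For $N\in\mathbb{N}$ we write $\xi_N=m(D/N)\xi$, and $u_N$ denotes the maximal smooth solution of \eqref{gNS} with datum $\xi_N$. With $S_t=e^{-t(-\Delta)^\alpha}$ and the Leray projection $\PP$, the integral form of \eqref{gNS} is
\begin{equation}\label{mild}
u(t)=S_tu_0-\D(u\otimes u)(t),\qquad \D F(t):=\int_0^tS_{t-s}\PP\diva F(s)\,ds.
\end{equation}

\begin{theorem}[Well-posedness]\label{Thm:WP}
Let $\alpha>1$, $0<\gamma\le2\alpha-1$ and $\gamma<\alpha+\frac34$. There are $\kappa_0,\eta,c_0>0$, depending only on $\alpha$ and $\gamma$, with the following property. For every homogeneous random datum $\xi$ of class $(\gamma,\kappa)$ with $0<\kappa\le\kappa_0$, there are a random time $T>0$ and a random field $u$ such that:
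\begin{itemize}
\item[\rm(i)] Almost surely, $u$ is a smooth solution of the gNS on $(0,T]$, $u(0)=\xi$, and
\[
u\in L^\infty(0,T;B^{-\gamma,\infty}_\infty)\cap C([0,T];B^{s,\infty}_\infty)\quad\text{for all }s<-\gamma.
\]
Each Fourier coefficient of $\PP\diva(u\otimes u)$ is integrable on $(0,T)$, and \eqref{mild} holds coefficientwise.
\item[\rm(ii)] For every cutoff, almost surely, for all large $N$ the solution $u_N$ exists on $[0,T]$ and
\[
\sup_{2N^{-\eta}\le t\le T}\|u_N(t)-u(t)\|_{L^\infty}\lesssim N^{-\eta}.
\]
Moreover, $\sup_{0\le t\le T}|\widehat u_N(t,k)-\widehat u(t,k)|\to0$ in probability for every $k$.
\item[\rm(iii)] Almost surely, for every $\rho>0$ there is $T_\rho\in(0,T]$ such that the following holds. For every divergence free $b$ with $\|b\|_{L^\infty}\le\rho$, equation \eqref{mild} with $u_0=\xi+b$ has exactly one solution $u^b$ on $[0,T_\rho]$ for which $u^b-u$ is bounded. We have $\|u^b-u^{b'}\|_{L^\infty_{t,x}}\lesssim\|b-b'\|_{L^\infty}$. For each cutoff, almost surely, the solutions with data $\xi_N+b$ converge to $u^b$ locally uniformly on $(0,T_\rho]\times\T$.
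\item[\rm(iv)] If \eqref{H} holds for every $k$, then with probability at least $1-e^{-c_0/\kappa^2}$ the solution $u$ extends to a global smooth solution. If $\alpha\ge\frac54$, it does so almost surely, without this extra assumption. In both cases $u_N\to u$ locally uniformly on $(0,\infty)\times\T$.
\end{itemize}
\end{theorem}

For the negative result, let $P_k=I-k\otimes k/|k|^2$ and consider the power-law Gaussian data
\begin{equation}\label{power}
\widehat\xi(k)=|k|^{\gamma-\frac32}P_kG_k,\qquad G_{-k}=\overline{G_k},
\end{equation}
where each $G_k$ is a standard complex Gaussian vector in $\mathbb{C}^3$. If the $G_k$, $k\in\Z^3_+$, are independent, this is a homogeneous random datum. It is then of class $(\gamma',\kappa)$ for all $\gamma'>\gamma$ and $\kappa>0$, and we say that it has regularity $-\gamma$.

\begin{theorem}[Ill-posedness]\label{Thm:IP}
Let $\alpha>1$ and $\alpha<\gamma<2\alpha-1$. Let $\xi$ be given by \eqref{power} in one of the following two situations:
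\begin{itemize}
\item[\rm(a)] $\gamma\ge\alpha+\frac34$, and the $G_k$, $k\in\Z^3_+$, are independent;
\item[\rm(b)] the $G_k$ are jointly Gaussian and coupled in pairs as in Subsection \ref{Sub:data}.
\end{itemize}
Then there are deterministic times $t_N\to0$ such that, for every cutoff, $u_N$ exists on $[0,t_N]$ with probability tending to one, and
\[
|\widehat u_N(t_N,e_1)|\longrightarrow\infty\quad\text{in probability},\qquad e_1=(1,0,0).
\]
\end{theorem}

\begin{remark}\label{Rem}
{\rm (i) For $1<\alpha<\frac74$ we may take $\gamma=2\alpha-1$ in Theorem \ref{Thm:WP}. The data then fill the Gaussian scale of the largest critical space. Indeed, if $|a_{k,1}|\sim|a_{k,2}|\sim|k|^{\gamma-3/2}(\log(e|k|))^{-b}$ in the Gaussian case, then $\|\Delta_j\xi\|_{L^\infty}\sim2^{j\gamma}j^{\frac12-b}$ by classical estimates for random Fourier series \cite{Kah}. So $\xi$ leaves $B^{-\gamma,\infty}_\infty$ as soon as $b<\frac12$. If $\gamma<2\alpha-1$, the smallness of $\kappa$ can be removed by increasing $\gamma$ slightly.

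(ii) In case (b) of Theorem \ref{Thm:IP}, each Fourier coefficient has the same law as in the homogeneous case. Thus it is homogeneity, and not only randomness or the size of the spectrum, that closes the gap \eqref{gap}.

(iii) We do not remove the smallness of $\kappa$ at $\gamma=2\alpha-1$, and we prove nothing outside the largest critical space. In particular the exactly scale invariant Gaussian field, which is white noise when $\alpha=\frac54$, is not covered. In view of \cite{CLY,CH}, one cannot expect uniqueness among all solutions with datum $\xi$. Our solution is singled out as the common limit of all the regularizations in (ii).}
\end{remark}

The paper is {\it organized} as follows. Section 2 contains the estimates for the truncated equation, the proof of Theorem \ref{Thm:WP} and some applications. In Section 3 we construct the data of Theorem \ref{Thm:IP}, estimate the first two approximations and the remainder, and conclude. The Appendix proves the moment inequality that we use.

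\smallskip
\noindent{\it Notations}: The torus carries the normalized Lebesgue measure, and $\|\cdot\|_q$ is the norm of $L^q(\T)$. The probability space is $(\Omega,\Prob)$, with expectation $\E$. The constants $C$, $c$ and those implied by $\lesssim$ depend only on $\alpha$ and $\gamma$. In particular they do not depend on Lebesgue exponents that are allowed to vary. Constants $C_*$ may also depend on the $a_{k,n}$ and on the cutoffs, but never on $N$.

\section{Analysis of well-posedness}

Throughout this section $\alpha$ and $\gamma$ are as in Theorem \ref{Thm:WP}. Since $2\gamma-2\alpha<\min\{\frac32,\gamma\}$, we can fix $p\in[2,\infty)$ with
\[
2\gamma-2\alpha<\frac3p<\gamma.
\]
This is the only place where $\gamma<\alpha+\frac34$ is used. Set
\[
\theta=\frac{\gamma}{2\alpha},\qquad\mu=\theta-\frac{3}{2\alpha p},\qquad\lambda=\frac1{2\alpha}\Big(1+\frac3p\Big).
\]
Then $\theta+\mu<1$, so we can fix $\nu\in(0,\frac1{2\alpha}]$ such that
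\begin{equation}\label{exps}
\theta\le1-\frac1{2\alpha},\qquad\mu>0,\qquad\lambda<1,\qquad\theta+\mu+\nu<1.
\end{equation}
We put $\eta=\alpha\nu/2$, so that $2\alpha\nu=4\eta\le1$. For $0<t\le1$ we write
\[
[f]_t=t^\mu\|f\|_p+t^\theta\|f\|_\infty,\qquad\ell(t)=\big(\log(e/t)\big)^{-\frac12}.
\]
Note that $\ell$ is increasing. We shall choose three small constants, depending only on $\alpha$ and $\gamma$, in the order $\eps$, $c_0$, $\kappa_0$.

\subsection{Preliminaries}

We start with the standard smoothing estimates.

\begin{lemma}\label{Lem:semi}
Let $1\le q\le r\le\infty$ and $\sigma=\frac3q-\frac3r$. For $0<t\le1$ and $j\ge0$,
\begin{align}
\|S_tf\|_r&\lesssim t^{-\frac{\sigma}{2\alpha}}\|f\|_q,\label{S1}\\
\|\Delta_jS_t\PP\diva F\|_r&\lesssim2^{j(1+\sigma)}e^{-ct2^{2\alpha j}}\|F\|_q,\label{S2}\\
\|S_t\PP\diva F\|_r&\lesssim t^{-\frac{1+\sigma}{2\alpha}}\|F\|_q.\label{S3}
\end{align}
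Estimate \eqref{S2}, and estimate \eqref{S1} with $q=r$, hold for all $t\ge0$.
\end{lemma}

\begin{proof}
On $\mathbb{R}^3$ the kernel of $S_t$ is $O(t(t^{1/2\alpha}+|x|)^{-3-2\alpha})$. The kernel of $\Delta_jS_t\PP\diva$ is $O(2^{4j}e^{-ct2^{2\alpha j}}(1+2^j|x|)^{-4})$, by integration by parts on an annulus; see for instance \cite[Section 2.1]{DY}. Periodization, interpolation between $L^1$ and $L^\infty$, and Young's inequality give \eqref{S1} and \eqref{S2}. Summing \eqref{S2} over $j$ gives \eqref{S3}, uniformly because $1\le1+\sigma\le4$.
\end{proof}

\begin{lemma}\label{Lem:Duh}
Let $K(\sigma)=(1-\sigma)^{-\lambda}\sigma^{-\theta-\mu}$. Then $\int_0^1K(\sigma)\sigma^{-\nu}d\sigma<\infty$, and for $0<t\le1$,
\[
[\D F(t)]_t\lesssim\int_0^1K(\sigma)\,(\sigma t)^{\theta+\mu}\|F(\sigma t)\|_p\,d\sigma.
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{exps}. By \eqref{S3} with $q=p$ and $r=p,\infty$,
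\[
[\D F(t)]_t\lesssim\int_0^t\big(t^\mu(t-s)^{-\frac1{2\alpha}}+t^\theta(t-s)^{-\lambda}\big)\|F(s)\|_p\,ds.
\]
Substitute $s=\sigma t$. Each of the two terms is at most the asserted integral times $t^{1-\frac1{2\alpha}-\theta}\le1$.
\end{proof}

For a complex sequence $h=(h_{k,n})$, let $Jh$ be the series \eqref{xi} with $h$ in place of $g$. The map $J$ is real-linear and $\xi=Jg$. The next lemma says that $Jh$ is much better than $\xi$ when $h\in\ell^2$.

\begin{lemma}\label{Lem:CM}
Let $\xi$ be of class $(\gamma,\kappa)$. There is a deterministic $T_0\in(0,1]$, equal to $1$ if \eqref{H} holds for every $k$, with the following property. Let $\|h\|_{\ell^2}\le1$, $0<t\le T_0$, and let $M$ be a real even Fourier multiplier. Then
\begin{align}
&[S_tM(D)Jh]_t\lesssim\kappa\,\ell(t)&&\text{if }|M(k)|\le1,\label{CM1}\\
&[S_tM(D)Jh]_t\le C_*N^{-4\eta}t^{-\nu}&&\text{if }|M(k)|\le(|k|/N)^{4\eta}.\label{CM2}
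\end{align}
\end{lemma}

\begin{proof}
Let $r\in\{p,\infty\}$ and $|M|\le1$. A trigonometric polynomial of degree at most $2^{j+1}$ satisfies $\|f\|_r\lesssim2^{j(\frac32-\frac3r)}\|f\|_2$. By Plancherel's identity on each shell $2^j\le|k|<2^{j+1}$, the modes obeying \eqref{H} contribute to $\|S_tM(D)Jh\|_r$ at most
\[
C\kappa\sum_{j\ge0}2^{j(\gamma-\frac3r)}(1+j)^{-\frac12}e^{-t2^{2\alpha j}}\lesssim\kappa\,t^{-\frac1{2\alpha}(\gamma-\frac3r)}\ell(t).
\]
Here we used $\gamma>3/r$. The finitely many other modes contribute at most $C_*t^\mu$ to $[\,\cdot\,]_t$, and this is smaller than $\kappa\ell(t)$ for small $t$. This proves \eqref{CM1}. For \eqref{CM2}, insert the factor $(2^{j+1}/N)^{4\eta}$ in the sum and recall that $4\eta=2\alpha\nu$.
\end{proof}

We now state the probabilistic input. Let $f=f(g,x)$ be a field that depends on finitely many of the complex variables $g_{k,n}$. Assume that $g\mapsto f(g,\cdot)\in C(\T)$ is $C^1$ with bounded derivative, and write $D_hf$ for the derivative in the direction $h$. We call $f$ {\it covariant} if
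\[
f(g,x+x_0)=f\big((e^{ik\cdot x_0}g_{k,n}),x\big)\quad\text{for all }x_0\in\T.
\]

\begin{lemma}\label{Lem:conc}
If $f$ is covariant and $\int_{\T}f(g,x)\,dx=0$ for every $g$, then for $2\le q<\infty$,
\[
\|f\|_{L^q(\Omega\times\T)}\lesssim\sqrt q\;\Big\|\sup_{\|h\|_{\ell^2}\le1}\|D_hf\|_\infty\Big\|_{L^q(\Omega)}.
\]
\end{lemma}

\begin{proof}
Rotating the variables $g_{k,n}$ does not change their joint law. Hence $\E f(g,x)$ does not depend on $x$. Its spatial mean is zero, so it vanishes. Apply Lemma A.1 to each component of $f(\cdot,x)$ and integrate in $x$.
\end{proof}

\subsection{Estimates for the truncated equation}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $v\in\mathbb{R}^3$ and $0\le t\le1$, define
\[
Q_t(v)=\chi\big(t^\theta|v|/\eps\big)\,v\otimes v.
\]
By scaling,
\begin{equation}\label{Q}
|Q_t(v)|\lesssim\eps^2t^{-2\theta},\qquad|Q_t'(v)|\lesssim\min\{|v|,\eps t^{-\theta}\},\qquad|Q_t''(v)|\lesssim1.
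\end{equation}
Given a cutoff $m$, let $v_N\in C([0,1]\times\T)$ be the solution of
\begin{equation}\label{trunc}
v_N(t)=S_t\xi_N-\D\big(Q(v_N)\big)(t),\qquad Q(v_N)(s):=Q_s(v_N(s)).
\end{equation}
The datum is a trigonometric polynomial, so \eqref{S3} and Picard iteration give a unique local solution. It extends to $[0,1]$ because $Q_t$ is bounded and Lipschitz for $t$ away from $0$. This works for every value of $g$, and the dependence on $g$ is $C^1$ by the implicit function theorem. Each $v_N(t)$ has zero mean, and it is covariant by uniqueness. If $t^\theta\|v_N(t)\|_\infty\le\eps$ on an interval $(0,T]$, then $v_N=u_N$ on that interval.

The first estimate is deterministic.

\begin{lemma}\label{Lem:Lip}
If $\eps$ is small enough, then for all $N$, all $g$, all $\|h\|_{\ell^2}\le1$ and $0<t\le T_0$,
\begin{equation}\label{Lip}
[D_hv_N(t)]_t\lesssim\kappa\,\ell(t).
\end{equation}
\end{lemma}

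\begin{proof}
The bounded function $y=D_hv_N$ solves
\begin{equation}\label{lin}
y=S_tm(D/N)Jh-\D(Vy),\qquad V(s)=Q_s'(v_N(s)).
\end{equation}
By \eqref{Q}, $s^{\theta+\mu}\|V(s)y(s)\|_p\lesssim\eps[y(s)]_s$. Lemmas \ref{Lem:Duh} and \ref{Lem:CM} and the monotonicity of $\ell$ give
\[
\sup_{s\le t}[y(s)]_s\le C\kappa\ell(t)+C\eps\sup_{s\le t}[y(s)]_s.
\]
The supremum is finite, so the last term can be absorbed.
\end{proof}

Next we show that the truncation is rarely active.

\begin{lemma}\label{Lem:tail}
If $\eps$, $c_0$ and $\kappa_0$ are small enough, then for all $N$ and $0<\tau\le\min\{T_0,\frac14\}$,
\begin{equation}\label{tail}
\Prob\Big(\sup_{2\tau\le t\le4\tau}t^\theta\|v_N(t)\|_\infty>\frac\eps4\Big)\le\Big(\frac\tau e\Big)^{c_0/\kappa^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=c_0\kappa^{-2}\log(e/\tau)$. We take $\kappa_0$ so small that
\begin{equation}\label{kap}
c_0\kappa_0^{-2}\ge2+\eta^{-1}.
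\end{equation}
Lemmas \ref{Lem:conc} and \ref{Lem:Lip} give
\[
\|v_N(\tau)\|_{L^q(\Omega\times\T)}\le C\sqrt q\,\kappa\ell(\tau)\tau^{-\theta}=C\sqrt{c_0}\,\tau^{-\theta}.
\]
By Markov's inequality, $\|v_N(\tau)\|_q\le eC\sqrt{c_0}\,\tau^{-\theta}$ outside an event of probability $e^{-q}=(\tau/e)^{c_0/\kappa^2}$. Now restart \eqref{trunc} at time $\tau$. Since $\tau^{-1/q}\le e$, estimates \eqref{S1}, \eqref{S3} and \eqref{Q} give, for $2\tau\le t\le4\tau$,
\[
t^\theta\|v_N(t)\|_\infty\lesssim\sqrt{c_0}+\eps^2t^\theta\int_\tau^t(t-s)^{-\frac1{2\alpha}}s^{-2\theta}ds\lesssim\sqrt{c_0}+\eps^2.
\]
The implied constants do not depend on $\eps$ or $c_0$. We choose first $\eps$ and then $c_0$ so that the resulting bound is at most $\eps/4$.
\end{proof}

We come to the main estimate. Two regularizations of $\xi$ are not close in any norm for which the flow is deterministically stable. However, their derivatives with respect to $g$ are close.

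\begin{proposition}\label{Prop:Cauchy}
Let $m$ and $\widetilde m$ be cutoffs, and let $v_N$ and $\widetilde v_N$ be the corresponding solutions of \eqref{trunc}. If $\eps$ and $\kappa_0$ are small enough, depending only on $\alpha$ and $\gamma$, then for all sufficiently large $N$ and all $N'\ge N$,
\begin{equation}\label{Cauchy}
\Prob\Big(\sup_{2N^{-\eta}\le t\le1}\|v_N(t)-\widetilde v_{N'}(t)\|_\infty>N^{-\eta}\Big)\le N^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $q=\log N$ and $t_*=N^{-\eta}$. We take $N$ so large that $q>p$ and $t_*\le T_0$. Write $v=v_N$, $\widetilde v=\widetilde v_{N'}$ and $w=v-\widetilde v$, and define
\[
Z(t)=\sup_{\|h\|_{\ell^2}\le1}[D_hw(t)]_t,\qquad\zeta(t)=\|Z(t)\|_{L^q(\Omega)},\qquad0<t\le t_*.
\]
By \eqref{Lip}, $\zeta$ is bounded. By Lemma \ref{Lem:conc},
\begin{equation}\label{wZ}
t^\theta\|w(t)\|_{L^q(\Omega\times\T)}\lesssim\sqrt q\,\zeta(t).
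\end{equation}

\noindent{\bf Step 1.} We bound $Z$ in terms of $w$. Subtract the two equations \eqref{lin}. With $\widetilde y=D_h\widetilde v$ and $\widetilde V=Q'(\widetilde v)$, we get
\[
D_hw=S_tM(D)Jh-\D\big(VD_hw+(V-\widetilde V)\widetilde y\big),\qquad M(k)=m(k/N)-\widetilde m(k/N').
\]
We have $|M(k)|\le\min\{1,C_*|k|/N\}\le C_*(|k|/N)^{4\eta}$, so \eqref{CM2} applies to the first term. By \eqref{Q},
\[
|V-\widetilde V|\lesssim\min\{|w|,\eps s^{-\theta}\}.
\]
If $s\le N^{-2\alpha}$, the second bound and \eqref{Lip} give
\[
s^{\theta+\mu}\|(V-\widetilde V)\widetilde y(s)\|_p\lesssim1\le N^{-4\eta}s^{-\nu}.
\]
If $s\ge N^{-2\alpha}$, we use the first bound and H\"older's inequality:
\[
\|(V-\widetilde V)\widetilde y(s)\|_p\lesssim\|w(s)\|_q\|\widetilde y(s)\|_p^{1-\frac pq}\|\widetilde y(s)\|_\infty^{\frac pq}\lesssim\kappa\ell(s)\,s^{-\mu-\frac3{2\alpha q}}\|w(s)\|_q.
\]
Here $s^{-\frac3{2\alpha q}}\le N^{3/q}=e^3$. Therefore Lemma \ref{Lem:Duh} yields, for $t\le t_*$,
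\begin{equation}\label{Zineq}
Z(t)\le C_*N^{-4\eta}t^{-\nu}+C\int_0^1K(\sigma)\Big(\eps Z(\sigma t)+\kappa\ell(t_*)(\sigma t)^\theta\|w(\sigma t)\|_q\Big)d\sigma.
\end{equation}

\noindent{\bf Step 2.} We close the estimate. Take the $L^q(\Omega)$ norm in \eqref{Zineq} and insert \eqref{wZ}. Since $\ell(t_*)\sqrt q\le\eta^{-1/2}$,
\[
\zeta(t)\le C_*N^{-4\eta}t^{-\nu}+C\big(\eps+\kappa\eta^{-\frac12}\big)\int_0^1K(\sigma)\zeta(\sigma t)\,d\sigma.
\]
Multiply by $t^\nu$ and take the supremum over $t\le t_*$. As $\int_0^1K(\sigma)\sigma^{-\nu}d\sigma<\infty$, the last term is absorbed when $\eps$ and $\kappa_0$ are small. Hence $\zeta(t_*)\le C_*N^{-4\eta}t_*^{-\nu}$. By \eqref{wZ} and $\theta+\nu<1$,
\begin{equation}\label{wstar}
\|w(t_*)\|_{L^q(\Omega\times\T)}\le C_*\sqrt{\log N}\,N^{-3\eta}.
\end{equation}

\noindent{\bf Step 3.} After time $t_*$ we argue pathwise. We have $|Q_s(v)-Q_s(\widetilde v)|\lesssim\eps s^{-\theta}|w|$, and $\int_0^t(t-s)^{-1/2\alpha}s^{-\theta}ds\lesssim1$. Restarting \eqref{trunc} at $t_*$ and absorbing a term of size $\eps$, we obtain
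\[
\sup_{t_*\le t\le1}\|w(t)\|_q\lesssim\|w(t_*)\|_q.
\]
Now use \eqref{S1} and \eqref{S3} from $L^q$ to $L^\infty$. Since $\frac1{2\alpha}(1+\frac3q)\le\lambda<1$, for $2t_*\le t\le1$ we get
\[
\|w(t)\|_\infty\lesssim t_*^{-\frac3{2\alpha q}}\|w(t_*)\|_q\lesssim\|w(t_*)\|_q.
\]
By \eqref{wstar}, for large $N$ the supremum in \eqref{Cauchy} has $L^q(\Omega)$ norm at most $e^{-2}N^{-\eta}$. Markov's inequality bounds the probability by $e^{-2q}=N^{-2}$.
\end{proof}

\subsection{The proof of Theorem \ref{Thm:WP}}

\noindent{\bf Construction of the limit.} Fix a reference cutoff $\widetilde m$. By \eqref{Cauchy} and the Borel-Cantelli lemma, almost surely
\[
\sup_{2\cdot2^{-n\eta}\le t\le1}\|\widetilde v_{2^n}(t)-\widetilde v_{2^{n+1}}(t)\|_\infty\le2^{-n\eta}\quad\text{for all large }n.
\]
So $\widetilde v_{2^n}$ converges locally uniformly on $(0,1]\times\T$ to a field $u$.

Now let $m$ be any cutoff. Apply \eqref{Cauchy} with $N'$ the least power of two exceeding $N$, and use the Borel-Cantelli lemma again. Almost surely,
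\begin{equation}\label{rate}
\sup_{2N^{-\eta}\le t\le1}\|v_N(t)-u(t)\|_\infty\lesssim N^{-\eta}\quad\text{for all large }N.
\end{equation}

\noindent{\bf Removal of the truncation.} For small dyadic $\tau$, let $N_\tau=\lceil\tau^{-1/\eta}\rceil$. By \eqref{tail} and \eqref{kap}, the probability that the event in \eqref{tail} occurs for some $N\le N_\tau$ is at most $2\tau^2$. Almost surely this happens for only finitely many dyadic $\tau$.

If $N>N_\tau$ and $\tau$ is small enough, \eqref{rate} gives $\|v_N(t)-v_{N_\tau}(t)\|_\infty\lesssim\tau$ on $[2\tau,1]$. Hence almost surely there is $T_m>0$ such that
\begin{equation}\label{small}
t^\theta\|v_N(t)\|_\infty\le\eps/2\quad\text{for all }N\text{ and all }0<t\le T_m.
\end{equation}
The same bound then holds for $u$. So the time
\[
T=\sup\big\{t\le1:\ s^\theta\|u(s)\|_\infty\le\eps/2\text{ for all }0<s\le t\big\}
\]
is almost surely positive, and it does not depend on $m$. By \eqref{small} and \eqref{rate}, $t^\theta\|v_N(t)\|_\infty\le\eps$ on $(0,T]$ for all large $N$. Thus $v_N=u_N$ on $[0,T]$, and \eqref{rate} is the first assertion of (ii). On every interval $[t_0,T]$ with $t_0>0$, the limit $u$ is a bounded mild solution of the gNS. By the usual parabolic bootstrap it is smooth on $(0,T]$.

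\medskip
\noindent{\bf Behavior at $t=0$.} Let $F_N(s)=\PP\diva Q_s(v_N(s))$ and $F(s)=\PP\diva Q_s(u(s))$. The field $\Delta_jF_N(s)$ is covariant and has zero mean. By \eqref{S2} at $t=0$, \eqref{Q} and \eqref{Lip},
\[
\|D_h\Delta_jF_N(s)\|_\infty\lesssim2^{j(1+\frac3p)}\ell(s)s^{-\theta-\mu},\qquad s\le T_0,\quad\|h\|_{\ell^2}\le1.
\]
Take $q=j+2$, so that $\|\Delta_jf\|_\infty\lesssim\|\Delta_jf\|_q$ by Bernstein's inequality. Lemma \ref{Lem:conc} gives
\begin{equation}\label{Fj}
\big\|\,\|\Delta_jF_N(s)\|_\infty\big\|_{L^{j+2}(\Omega)}\lesssim(1+j)^{\frac12}2^{j(1+\frac3p)}\ell(s)s^{-\theta-\mu},\qquad s\le T_0.
\end{equation}
By Fatou's lemma the same bound holds for $F$. The right-hand side is integrable at $s=0$. For fixed $s>0$, the quantity $\|\Delta_j(F_N-F)(s)\|_\infty$ is at most $C2^js^{-2\theta}$ and tends to zero almost surely. Dominated convergence, first in $\Omega$ and then in $s$, gives
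\[
\E\int_0^1\|\Delta_j(F_N-F)(s)\|_\infty\,ds\longrightarrow0.
\]
Consequently $\Delta_jv_N$ converges in probability, uniformly on $[0,1]\times\T$, and its limit is
\begin{equation}\label{blocks}
\Delta_ju(t)=S_t\Delta_j\xi-\int_0^tS_{t-s}\Delta_jF(s)\,ds.
\end{equation}
Since $F=\PP\diva(u\otimes u)$ on $(0,T]$, this proves \eqref{mild} and completes (ii).

It remains to bound \eqref{blocks} by a random multiple of $2^{j\gamma}$. Let $s_j=2^{-2\alpha j}$, and let $j$ be so large that $s_j\le T_0$. Integrating \eqref{Fj},
\[
\Big\|\int_0^{s_j}\|\Delta_jF(s)\|_\infty ds\Big\|_{L^{j+2}(\Omega)}\lesssim2^{j(1+\frac3p)}s_j^{1-\theta-\mu}=2^{j(2\gamma+1-2\alpha)}\le2^{j\gamma}.
\]
Similarly, \eqref{H} and Lemma \ref{Lem:conc} give $\big\|\,\|\Delta_j\xi\|_\infty\big\|_{L^{j+2}(\Omega)}\lesssim2^{j\gamma}$ for large $j$. By Markov's inequality and the Borel-Cantelli lemma, both random variables are almost surely $O(2^{j\gamma})$. The remaining part of the integral in \eqref{blocks} is bounded pathwise, by \eqref{S2} and \eqref{Q}:
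\[
\int_{s_j}^t2^je^{-c(t-s)2^{2\alpha j}}s^{-2\theta}ds\lesssim2^{j(1-2\alpha+2\gamma)}\le2^{j\gamma}.
\]
So $u\in L^\infty(0,T;B^{-\gamma,\infty}_\infty)$. Each block \eqref{blocks} is continuous on $[0,T]$. Hence $u$ is continuous with values in $B^{s,\infty}_\infty$ for every $s<-\gamma$, and (i) is proved.

\medskip
\noindent{\bf Stability.} Let $U$ be $u$, or $u_N$ with $N$ large, so that $t^\theta\|U(t)\|_\infty\le\eps$ on $(0,T]$. The perturbed solution is $U+z$, where
\begin{equation}\label{pert}
z=S_tb-\D(U\otimes z+z\otimes U+z\otimes z).
\end{equation}
For $\beta\in\{0,\nu\}$, set $\|z\|_{(\beta)}=\sup_{0<t\le T_\rho}t^\beta\|z(t)\|_\infty$. By \eqref{S3} and \eqref{exps},
\[
\|\D(U\otimes z)\|_{(\beta)}\lesssim\eps\|z\|_{(\beta)},\qquad\|\D(z'\otimes z)\|_{(\beta)}\lesssim T_\rho^{1-\frac1{2\alpha}}\|z'\|_{(0)}\|z\|_{(\beta)},
\]
and likewise with the factors exchanged. For small $T_\rho$, the case $\beta=0$ and the contraction principle give a solution with $\|z\|_{(0)}\lesssim\rho$ that is Lipschitz in $b$. The same bounds show that two bounded solutions agree near $t=0$. They then agree up to $T_\rho$, since $U$ is bounded away from $t=0$.

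Let $z_N$ and $z$ correspond to $u_N$ and $u$. The case $\beta=\nu$ gives
\[
\|z_N-z\|_{(\nu)}\lesssim\rho\sup_{0<t\le T}t^{\theta+\nu}\|u_N(t)-u(t)\|_\infty.
\]
The right-hand side tends to zero by \eqref{rate} and \eqref{small}. This proves (iii).

\medskip
\noindent{\bf Global solutions.} Suppose that \eqref{H} holds for every $k$, so that $T_0=1$. By \eqref{rate} and Fatou's lemma, \eqref{tail} holds with $u$ in place of $v_N$. Summing over dyadic $\tau\le\frac14$, we get $\Prob(T<1)\le e^{-c_0/\kappa^2}$. If $T=1$, then $u(1)$ and $u_N(1)$, for $N$ large, are bounded by $\eps$. By \eqref{S2},
\[
\int_0^\infty\|S_t\PP\diva\|_{L^\infty\to L^\infty}\,dt\lesssim\sum_{j\ge0}2^{j(1-2\alpha)}<\infty.
\]
So, for $\eps$ small, the contraction principle in $L^\infty((1,\infty)\times\T)$ continues these solutions for all time, with Lipschitz dependence on their values at $t=1$.

If $\alpha\ge\frac54$, the smooth field $u(T)$ generates a global smooth solution by the theorem of Lions \cite{Lions}. The convergence on compact time intervals follows from $u_N(T)\to u(T)$ in $L^\infty$. This proves (iv).\hfill$\square$

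\subsection{Applications}

We record three consequences. The first combines Theorems \ref{Thm:WP} and \ref{Thm:IP}.

\begin{corollary}
Let $\alpha>1$ and $0<\gamma<2\alpha-1$, and let $\xi$ be the homogeneous Gaussian field \eqref{power}. There is a random $T>0$ such that every Fourier coefficient of $u_N$ converges in probability, uniformly on $[0,T]$, if and only if $\gamma<\alpha+\frac34$.
\end{corollary}

\begin{proof}
If $\gamma<\alpha+\frac34$, apply Theorem \ref{Thm:WP} with a slightly larger $\gamma$. Otherwise apply Theorem \ref{Thm:IP}(a), noting that $\Prob(t_N\le T)\to1$.
\end{proof}

Divergence free white noise, the formal energy equilibrium of the Euler equations, is the field \eqref{power} with $\gamma=\frac32$. It lies above regularity $-\alpha$ only when $\alpha>\frac32$. It is subcritical exactly when $\alpha$ exceeds the exponent of Lions.

\begin{corollary}
For every $\alpha>\frac54$, the 3D gNS is almost surely globally well-posed, in the sense of Theorem \ref{Thm:WP}, for white noise data of any intensity.
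\end{corollary}

Finally, take $a_{k,1}=\widehat f(k)$ and $a_{k,2}=0$, with $g_{k,1}$ uniform on the circle.

\begin{corollary}
Let $1<\alpha<\frac74$, and let $f$ be any divergence free distribution with
\[
|\widehat f(k)|\le\kappa|k|^{2\alpha-\frac52}\big(\log(e|k|)\big)^{-\frac12}\quad\text{for all }k\ne0,\qquad0<\kappa\le\kappa_0.
\]
Rotate its Fourier coefficients by independent uniform phases. The resulting datum is almost surely locally well-posed in $B^{1-2\alpha,\infty}_\infty$. With probability at least $1-e^{-c_0/\kappa^2}$, its solution is global and smooth.
\end{corollary}

\section{Analysis of ill-posedness}

In this section $\alpha<\gamma<2\alpha-1$, a cutoff $m$ is fixed, and all constants may depend on $m$. Put
\[
\delta=\frac{2\alpha-1-\gamma}{10},\qquad t_N=N^{-2\alpha+\delta},\qquad A_N=N^{\gamma+\delta}.
\]
Then $t_N\to0$ and
\begin{equation}\label{omega}
A_Nt_N^{1-\frac1{2\alpha}}\le N^{-8\delta}.
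\end{equation}
As in \cite{BP,DY}, we split the solution into a first approximation, a second approximation and a remainder. We only follow the second component of the mode $e_1$. By \eqref{mild}, it satisfies
\begin{equation}\label{mode}
\widehat{u^2_N}(t_N,e_1)=e^{-t_N}\widehat{\xi^2_N}(e_1)-i\int_0^{t_N}e^{-(t_N-s)}\,\widehat{u^1_Nu^2_N}(s,e_1)\,ds,
\end{equation}
where superscripts denote components.

\subsection{Construction of the initial data}\label{Sub:data}

We normalize $\E[G_k\otimes\overline{G_k}]=I$ and set $\widehat\xi(0)=0$. In case (a) nothing more is needed. In case (b), for each $k$ with $k_1$ positive and odd, define
\begin{equation}\label{bk}
b_k=(P_{k+e_1}P_k)_{12}+(P_{k+e_1}P_k)_{21}=-\frac{2k_1k_2}{|k|^2}+O(|k|^{-1}).
\end{equation}
Choose a sign $\varsigma_k\in\{\pm1\}$ with $\varsigma_kb_k=|b_k|$, and set
\[
G_{k+e_1}=\varsigma_kG_k.
\]
This determines the vectors whose index has a positive even first coordinate. All the other $G_k$, $k\in\Z^3_+$, are taken independent.

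\subsection{Estimates for the first approximation}

Let $U_N(t)=S_t\xi_N$. In both cases each $G_k$, $k\in\Z^3_+$, is correlated with at most one other. So $\xi_N(x)$ is a centered Gaussian vector of variance $O(N^{2\gamma})$, and $\|\xi_N\|_{L^q(\Omega\times\T)}\lesssim\sqrt qN^\gamma$. Take $q=\log N$ and use the inequalities of Bernstein and Markov, together with \eqref{S1}. We find that
\begin{equation}\label{OmN}
\Omega_N=\Big\{\sup_{t\ge0}\|U_N(t)\|_\infty\le\tfrac12A_N\Big\}\quad\text{satisfies}\quad\Prob(\Omega_N)\to1.
\end{equation}

\subsection{Estimates for the second approximation}

The contribution of the second approximation to \eqref{mode} is $-iX_N$, where
\[
X_N=\int_0^{t_N}e^{-(t_N-s)}\,\widehat{U^1_NU^2_N}(s,e_1)\,ds.
\]

\begin{lemma}\label{Lem:second}
For large $N$ we have
\[
\|X_N\|_{L^2(\Omega)}\gtrsim N^{2\gamma-2\alpha-\frac32}+\sqrt{\log N}\ \ \text{in case {\rm(a)}},\qquad\|X_N\|_{L^2(\Omega)}\gtrsim N^{2\gamma-2\alpha}\ \ \text{in case {\rm(b)}}.
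\]
\end{lemma}

\begin{proof}
We have $X_N=\sum_kc_k\widehat{\xi^1}(k+e_1)\overline{\widehat{\xi^2}(k)}$, where
\[
c_k=m\Big(\frac kN\Big)m\Big(\frac{k+e_1}N\Big)\int_0^{t_N}e^{-(t_N-s)}e^{-s(|k|^{2\alpha}+|k+e_1|^{2\alpha})}ds\ \ge0.
\]
These coefficients are invariant under $k\mapsto-k-e_1$. Moreover,
\begin{equation}\label{ck}
c_k\gtrsim|k|^{-2\alpha}\quad\text{for }N^{1-\frac\delta{2\alpha}}\le|k|\le cN.
\end{equation}
Grouping the terms $k$ and $-k-e_1$, we obtain
\[
X_N=\sum_{k_1\ge0}c_kY_k,\qquad Y_k=\widehat{\xi^1}(k+e_1)\overline{\widehat{\xi^2}(k)}+\widehat{\xi^2}(k+e_1)\overline{\widehat{\xi^1}(k)}.
\]

In case (a), Wick's formula shows that $\E[Y_k\overline{Y_{k'}}]=0$ unless $k'=k$ or $k'=-k-e_1$. So the $Y_k$ with $k_1\ge0$ are orthogonal. With $P=P_k$ and $P'=P_{k+e_1}$,
\[
\E|Y_k|^2=\big(|k|\,|k+e_1|\big)^{2\gamma-3}\big(P'_{11}P_{22}+P'_{22}P_{11}+2P'_{12}P_{12}\big).
\]
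The last factor is at least $1$ when $|k|$ is large and $|k_1|,|k_2|\le k_3/10$. By \eqref{ck}, each dyadic shell $|k|\sim L$ in the range \eqref{ck} contributes at least $cL^{4\gamma-4\alpha-3}$ to $\E|X_N|^2$. The exponent is nonnegative, and the number of shells is comparable to $\log N$. This gives the first bound.

In case (b), $\E Y_k=0$ when $k_1$ is even, and
\[
\E Y_k=\big(|k|\,|k+e_1|\big)^{\gamma-\frac32}|b_k|\quad\text{when $k_1$ is odd}.
\]
All these terms are nonnegative. By \eqref{bk}, $|b_k|\gtrsim1$ for a positive proportion of the $k$ with $|k|\sim cN$. Hence $\|X_N\|_{L^2(\Omega)}\ge\E X_N\gtrsim N^3N^{-2\alpha}N^{2\gamma-3}$.
\end{proof}

\subsection{Estimates for the remainder}

We use a truncation that does not depend on time. Let $Q(v)=\chi(|v|/A_N)v\otimes v$, so that $|Q|\lesssim A_N^2$, $|Q'|\lesssim A_N$ and $|Q''|\lesssim1$. Let $v$ solve $v=U_N-\D(Q(v))$ on $[0,t_N]$. By \eqref{S3} and \eqref{omega},
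\begin{equation}\label{vU}
\sup_{t\le t_N}\|v(t)-U_N(t)\|_\infty\lesssim A_NN^{-8\delta}.
\end{equation}
So for large $N$, on $\Omega_N$ we have $|v|\le A_N$, and therefore $u_N=v$ on $[0,t_N]$. Define on all of $\Omega$
\[
R_N=\int_0^{t_N}e^{-(t_N-s)}\big(Q_{12}(v)-Q_{12}(U_N)\big)^{\wedge}(s,e_1)\,ds.
\]
On $\Omega_N$, identity \eqref{mode} becomes
\begin{equation}\label{split}
\widehat{u^2_N}(t_N,e_1)=e^{-t_N}\widehat{\xi^2_N}(e_1)-i(X_N+R_N).
\end{equation}

\begin{lemma}\label{Lem:rem}
In both cases $\|R_N\|_{L^2(\Omega)}\lesssim N^{-5\delta}\|X_N\|_{L^2(\Omega)}$.
\end{lemma}

\begin{proof}
By \eqref{vU}, $|R_N|\lesssim t_NA_N^2N^{-8\delta}=N^{2\gamma-2\alpha-5\delta}$. With Lemma \ref{Lem:second}, this settles case (b).

In case (a) we must gain a further factor $N^{-3/2}$, and we use concentration again. Write $\xi=Jg$ as in \eqref{xi}. A translation by $x_0$ preserves the law of $g$ and multiplies $R_N$ by $e^{ie_1\cdot x_0}$. Hence $\E R_N=0$.

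Let $\|h\|_{\ell^2}\le1$. Since $\gamma>\frac32$, we have $\|D_hU_N(t)\|_2\lesssim N^{\gamma-3/2}$. Also $D_hv=D_hU_N-\D(Q'(v)D_hv)$. So \eqref{S3} and \eqref{omega} give, for large $N$,
\[
\sup_{t\le t_N}\|D_hv(t)-D_hU_N(t)\|_2\lesssim N^{-8\delta}N^{\gamma-\frac32}.
\]
Together with \eqref{vU}, this yields
\[
\|Q'(v)D_hv-Q'(U_N)D_hU_N\|_2\lesssim A_NN^{-8\delta}N^{\gamma-\frac32}.
\]
Integrating in time, $|D_hR_N|\lesssim N^{2\gamma-2\alpha-\frac32-6\delta}$. By Lemma A.1 with $q=2$, the same bound holds for $\|R_N\|_{L^2(\Omega)}$. We conclude by Lemma \ref{Lem:second}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:IP}}

We use the inequality of Carbery and Wright \cite{CW}: if $X\not\equiv0$ is a real polynomial of degree at most two in jointly Gaussian variables, then
\[
\Prob\big(|X|\le\vartheta\|X\|_{L^2(\Omega)}\big)\le C\vartheta^{1/2}\quad\text{for all }\vartheta>0,
\]
with an absolute constant $C$. Let $\sigma_N=\|X_N\|_{L^2(\Omega)}$. Apply the inequality to whichever of $\operatorname{Re}X_N$ and $\operatorname{Im}X_N$ has the larger norm. With Lemma \ref{Lem:rem} and Chebyshev's inequality, we get for every fixed $\vartheta>0$
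\[
\limsup_{N\to\infty}\Prob\big(|X_N+R_N|\le\vartheta\sigma_N\big)\lesssim\vartheta^{1/2}.
\]
By Lemma \ref{Lem:second}, $\sigma_N\to\infty$. Hence $|X_N+R_N|\to\infty$ in probability. The linear term in \eqref{split} is bounded by $|\widehat\xi(e_1)|$, which does not depend on $N$. The theorem now follows from \eqref{OmN} and \eqref{split}.\hfill$\square$

\section*{Appendix}

For completeness we derive the moment inequality used above. The argument is that of Aida and Stroock \cite{AS}.

\medskip
\noindent{\bf Lemma A.1.} {\it Let $g_1,\dots,g_n$ be independent, and either all standard complex Gaussians or all uniform on the unit circle. Let $F:\mathbb{C}^n\to\mathbb{R}$ be $C^1$ with bounded gradient. There is an absolute constant $C$ such that for $2\le q<\infty$,}
\[
\|F(g)-\E F(g)\|_{L^q(\Omega)}\le C\sqrt q\,\big\|\,|\nabla F(g)|\,\big\|_{L^q(\Omega)}.
\]

\begin{proof}
The Gaussian measure \cite{Gross} and the uniform measure on the circle \cite{Wei} satisfy a logarithmic Sobolev inequality, and such inequalities tensorize. On the circle the tangential gradient is bounded by the full gradient. So, with $\operatorname{Ent}f=\E[f\log f]-\E f\log\E f$ and an absolute constant $C_1$,
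\begin{equation}\tag{A.1}
\operatorname{Ent}(f^2)\le2C_1\E|\nabla f|^2.
\end{equation}
We may assume that $\E F=0$ and that $F(g)$ is not almost surely zero. Applying (A.1) to $1+\vartheta F$ and letting $\vartheta\to0$ gives $\|F\|_{L^2}^2\le C_1\|\nabla F\|_{L^2}^2$. For $2<r\le q$, apply (A.1) to $|F|^{r/2}$ and use H\"older's inequality:
\[
\frac{d}{dr}\|F\|_{L^r}^2=\frac2{r^2}\|F\|_{L^r}^{2-r}\operatorname{Ent}(|F|^r)\le C_1\|F\|_{L^r}^{2-r}\,\E\big[|F|^{r-2}|\nabla F|^2\big]\le C_1\|\nabla F\|_{L^q}^2.
\]
Integrating over $2\le r\le q$, we obtain $\|F\|_{L^q}^2\le C_1(q-1)\|\nabla F\|_{L^q}^2$.
\end{proof}

\end{document}
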